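\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1}\quad}{\hfill$\Box$\bigskip}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}

\begin{document}

\title{Chromatic number and the spectra of $r$-partite Hermitian matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $A$ be a Hermitian matrix with $r\times r$ blocks whose diagonal blocks vanish, and let $B$ be real and diagonal. Nikiforov showed that the largest eigenvalue of $B-A$ is at least that of $B+\frac{1}{r-1}A$. We prove that $B-A$ is unitarily similar to a matrix with $(r-1)\times(r-1)$ blocks whose block diagonal part has the same eigenvalues as
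\[
B+\frac{1}{r-1}A ,
\]
and that $r-1$ cannot be reduced. We also determine all possible spectra of $(\lambda\,\Id-B)^{-1}A$, for every $\lambda$ above the spectrum of $B$; Nikiforov's theorem amounts to one linear inequality on these spectra.

This gives the best possible lower bound on the chromatic number in terms of the eigenvalues of a weighted adjacency matrix. It also shows that every bound of this kind holds for the quantum chromatic number.
\end{abstract}

The eigenvalues of a Hermitian matrix $X$ of order $n$ are denoted by $\mu(X)=\mu_1(X)\geq\dots\geq\mu_n(X)$, and $X\preceq Y$ means that $Y-X$ is positive semidefinite. Call a Hermitian matrix \emph{$r$-partite} if its index set splits into $r$ classes, possibly empty, each indexing a zero principal submatrix. A \emph{weighting} of a graph $G$ is a Hermitian matrix that vanishes outside the edges of $G$. Every weighting of $G$ is $\chi(G)$-partite.

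Nikiforov \cite{Nik} proved that if $r\geq2$, $A$ is $r$-partite, and $B$ is real and diagonal, then
\begin{equation}
\mu(B-A)\geq\mu\left(B+\frac{1}{r-1}A\right). \label{nik}
\end{equation}
Kolotilina \cite{Kol} extended (\ref{nik}) to block diagonal $B$ and studied equality. Elphick and Wocjan \cite{EW15} showed that the spectrum of $B-A$ majorizes that of $B+\frac{1}{r-1}A$. For $B=0$, further inequalities are due to Hoffman \cite{Hof}, Haemers (see \cite[Section 3.6]{BH}), Wocjan and Elphick \cite{WE}, Ando and Lin \cite{AL}, and Elphick, Tang and Zhang \cite{ETZ}. Several of these results hold with $r$ replaced by a relaxation of the chromatic number \cite{CH,ETZ,WEA}.

By the Schur--Horn theorem, the majorization in \cite{EW15} says that the eigenvalues of $B+\frac{1}{r-1}A$ form the diagonal of a matrix unitarily similar to $B-A$. We replace these $n$ diagonal blocks of size one by $r-1$ blocks.

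\begin{theorem}\label{th1}
Let $r\geq2$, let $A$ be $r$-partite, and let $B$ be real and diagonal. Then $B-A$ is unitarily similar to a matrix with $(r-1)\times(r-1)$ blocks whose block diagonal part has the same eigenvalues as $B+\frac{1}{r-1}A$. The number $r-1$ cannot be reduced.
\end{theorem}

Inequality (\ref{nik}) can also be read one level at a time. Given $\lambda>\mu(B)$, let $\theta_1\geq\dots\geq\theta_n$ be the eigenvalues of $(\lambda\,\Id-B)^{-1}A$. They are real, and $\mu(B+tA)\leq\lambda$ if and only if $t\theta_i\leq1$ for all $i$. Since $A$ may be rescaled, Nikiforov's theorem is equivalent to
\[
\theta_1+(r-1)\theta_n\leq0 ,
\]
a form that goes back to Barnes \cite{Bar}. Our second result gives all constraints on the numbers $\theta_i$.

Subsets of $[n]=\{1,\dots,n\}$ are taken nonempty and listed in increasing order. Define \emph{$r$-admissible} sets recursively: $I=\{i_1,\dots,i_k\}\subseteq[n]$ is $r$-admissible if either $k=n$, or $k<n$ and
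\[
r\sum_{a\in P}(i_a-a)\leq|P|\,(n-k)\quad\text{for every $r$-admissible subset $P$ of $[k]$.}
\]

\begin{theorem}\label{th2}
Let $B$ be a real diagonal matrix of order $n$, and let $\lambda>\mu(B)$. The numbers $\theta_1\geq\dots\geq\theta_n$ are the eigenvalues of $(\lambda\,\Id-B)^{-1}A$ for some $r$-partite matrix $A$ if and only if $\theta_1+\dots+\theta_n=0$ and
\begin{equation}
\sum_{i\in I}\theta_i\geq0\quad\text{for every $r$-admissible subset $I$ of $[n]$.} \label{adm}
\end{equation}
In this case $A$ can be chosen real.
\end{theorem}

For a weighting $A$ of $G$, let $\eta(A)$ be the least $r$ for which the eigenvalues of $A$ satisfy (\ref{adm}). Theorem \ref{th2}, with $B=0$ and $\lambda=1$, gives
\begin{equation}
\chi(G)\geq\eta(A). \label{best}
\end{equation}
It also gives a graph with chromatic number $\eta(A)$ and a real weighting cospectral with $A$. Hence (\ref{best}) is at least as strong as \emph{every} lower bound on the chromatic number that depends only on the spectrum and is valid for all real weightings.

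The \emph{quantum chromatic number} $\chi_q(G)$ is the least $r$ for which there are orthogonal projections $\Pi_{v,1},\dots,\Pi_{v,r}$ $(v\in V(G))$ on some $\mathbb{C}^d$ such that $\sum_p\Pi_{v,p}=\Id$ for every vertex $v$, and $\Pi_{u,p}\Pi_{v,p}=0$ for every edge $uv$ and every $p$. Many spectral bounds on $\chi$ have been extended to $\chi_q$ individually \cite{ETZ,EW19,WED}. The next theorem, with $B=0$, shows that $\chi_q(G)\geq\eta(A)$, and so it extends all bounds of the above kind.

\begin{theorem}\label{th3}
Let $A$ be a weighting of a graph $G$ with $\chi_q(G)\leq r$, and let $B$ be real and diagonal. Then there is a real $r$-partite matrix $A'$ such that $B-A'$ and $B-A$ have the same eigenvalues.
\end{theorem}

All three results come from a block version of the Schur--Horn theorem. Call a pair $(I,J)$ of $k$-subsets of $[n]$ \emph{$s$-admissible} if either $k=n$, or $k<n$ and
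\[
s\sum_{a\in P}(i_a-a)\leq\sum_{a\in Q}(j_a-a)
\]
for every $s$-admissible pair $(P,Q)$ of subsets of $[k]$.

\begin{theorem}\label{th4}
Let $s\geq1$, and let $L$ be a Hermitian matrix and $B$ a real diagonal matrix, both of order $n$. The following are equivalent:

(i) $L$ is unitarily similar to $B-A$ for some $s$-partite matrix $A$;

(ii) $B$ is the arithmetic mean of $s$ matrices unitarily similar to $L$;

(iii) $\tr B=\tr L$, and $\sum_{j\in J}\mu_j(B)\leq\sum_{i\in I}\mu_i(L)$ for every $s$-admissible pair $(I,J)$.

\noindent In (i), the matrix $A$ can be chosen real.
\end{theorem}

The new part of Theorem \ref{th4} is that (ii) and (iii) imply (i). The implication (i)$\Rightarrow$(ii) is the averaging argument used in \cite{EW15,WE}. The equivalence of (ii) and (iii) is a form of Horn's conjecture, proved by Klyachko, Knutson and Tao (see \cite{Ful}); for repeated spectra, compare M\'edoc \cite{Med}. The closest earlier work is that of Li and Poon \cite{LP}, who used Horn's inequalities to treat diagonal blocks of prescribed sizes and spectra, and of Fomin, Fulton, Li and Poon \cite{FFLP}, who treated sums of two matrices with a prescribed combined spectrum.

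We need two known facts. For a complete flag $F=(F_1\subset\dots\subset F_n=\mathbb{C}^n)$ and a $k$-subset $I$ of $[n]$, let $\Omega_I(F)$ be the variety of $k$-dimensional subspaces $W$ with $\dim(W\cap F_{i_a})\geq a$ for all $a$. A tuple $(I_1,\dots,I_m)$ of $k$-subsets is \emph{intersecting} if the varieties $\Omega_{I_p}(F^p)$ have a common point for all flags $F^1,\dots,F^m$. Equivalently, the product of their Schubert classes is nonzero.

The first fact is the Hersch--Zwahlen principle: if $(I_1,\dots,I_m)$ is intersecting and $H_1,\dots,H_m$ are Hermitian, then
\begin{equation}
H_1+\dots+H_m\preceq0\quad\Longrightarrow\quad\sum_{p=1}^m\sum_{i\in I_p}\mu_i(H_p)\leq0. \label{hz}
\end{equation}
Indeed, take the flags of ordered eigenvectors and a common point $W$. The compression of $H_p$ to $W$ has trace at least $\sum_{i\in I_p}\mu_i(H_p)$.

The second fact is Horn's recursion \cite[Theorem 0.1]{Bel}. Put $\nu_a(I)=n-k+a-i_a$. Then $(I_1,\dots,I_m)$ is intersecting if and only if
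\begin{equation}
\sum_{p=1}^m\sum_{a\in K_p}\nu_a(I_p)\leq d(n-k) \label{horn}
\end{equation}
for all $d\in[k]$ and all intersecting tuples $(K_1,\dots,K_m)$ of $d$-subsets of $[k]$.

The main step is the following lemma. We minimize the norm of a moment map, as in Kirwan's work \cite{Kir}, but only over cyclically symmetric configurations. The key observation is that the symmetry can be twisted by a root of unity without changing the minimum.

\begin{lemma}\label{le1}
Let $h_1\geq\dots\geq h_n$ and $m_1\geq\dots\geq m_n$. Suppose that
\[
s\sum_{i\in I}h_i+\sum_{j\in J}m_j\leq0
\]
whenever the tuple $(I,\dots,I,J)$, with $s$ copies of $I$, is intersecting. Then there are a unitary matrix $U$ and Hermitian matrices $H$ and $M$, with eigenvalues $(h_i)$ and $(m_i)$, such that
\[
U^s=\Id,\qquad UM=MU,\qquad M+\sum_{p=0}^{s-1}U^pHU^{-p}\preceq0 .
\]
\end{lemma}

\begin{proof}
The triples $(U,H,M)$ satisfying all requirements except possibly the last form a nonempty compact set. For such a triple put
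\[
H_p=U^pHU^{-p}\quad(0\leq p<s),\qquad H_s=M,\qquad Z=H_0+\dots+H_s .
\]
Choose a triple minimizing $\tr Z^2$. Note that $Z$ commutes with $U$.

Let $X$ and $Y$ be skew-Hermitian, with $YU=UY$. Replace $H$ by $e^{tX}He^{-tX}$ and $M$ by $e^{tY}Me^{-tY}$. At $t=0$, the derivative of $Z$ is
\[
Z'=[Y,M]+\sum_{p=0}^{s-1}U^p[X,H]U^{-p},
\]
and the first and second order conditions for a minimum are
\begin{gather}
\tr Y[M,Z]+s\tr X[H,Z]=0, \label{first}\\
\tr (Z')^2+\tr Z[Y,[Y,M]]+s\tr Z[X,[X,H]]\geq0. \label{second}
\end{gather}
Taking $X=[H,Z]$ and $Y=[M,Z]$ in (\ref{first}), we see that $Z$ commutes with $H$ and $M$, and hence with every $H_p$.

Assume for a contradiction that $Z$ has a positive eigenvalue. Let $E$ be the span of its eigenvectors with positive eigenvalues. Since $([n],\dots,[n])$ is intersecting, $\tr Z\leq0$, and so $E\neq\mathbb{C}^n$. Let $\cT$ be the space of matrices that map $E$ into $E^\perp$ and vanish on $E^\perp$, with the Frobenius inner product.

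For a Hermitian matrix $R$ commuting with $Z$, let $\cN(R)$ be the positive spectral subspace of the self-adjoint map $T\mapsto[T,R]$ on $\cT$. Explicitly, take an orthonormal basis with $Re_i=\rho_ie_i$ and $Ze_i=z_ie_i$. Then $\cN(R)$ is spanned by the matrices $e_je_i^*$ with $z_i>0\geq z_j$ and $\rho_i>\rho_j$. For each $T=\sum t_{ji}e_je_i^*\in\cN(R)$ there is a unique $\widetilde T\in\cN(R)$ with $[\widetilde T,R]=T$. The skew-Hermitian matrix $X=\widetilde T-\widetilde T^*$ satisfies
\begin{equation}
[X,R]=T+T^*,\qquad \tr Z[X,[X,R]]=-2\sum\frac{z_i-z_j}{\rho_i-\rho_j}\,|t_{ji}|^2, \label{neg}
\end{equation}
and the last expression is negative unless $T=0$.

\medskip
\emph{Claim. The subspaces $\cN(H_0),\dots,\cN(H_s)$ are linearly independent.}
\medskip

Consider the space of tuples $(T_0,\dots,T_s)$ with $T_p\in\cN(H_p)$ and $\sum_pT_p=0$. It is preserved by the linear map
\[
(T_0,\dots,T_{s-1},T_s)\mapsto(UT_{s-1}U^{-1},UT_0U^{-1},\dots,UT_{s-2}U^{-1},UT_sU^{-1}),
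\]
whose $s$th power is the identity. If the space is nonzero, it contains an eigenvector of this map. Thus, for some $\zeta$ with $\zeta^s=1$, it contains a nonzero tuple with
\[
T_p=\zeta^pU^pT_0U^{-p}\quad(0\leq p<s),\qquad T_s=\zeta UT_sU^{-1}.
\]
Here $T_0\neq0$, for otherwise the whole tuple would vanish.

Let $V$ be equal to $U$ on $E$ and to $\zeta U$ on $E^\perp$. Both subspaces are invariant under $U$, $H$ and $M$. Therefore $V^s=\Id$, $VM=MV$, and $V^pHV^{-p}=H_p$ for $0\leq p<s$. So $(V,H,M)$ is also a minimizing triple, with the same $Z$. Since $VTV^{-1}=\zeta UTU^{-1}$ for all $T\in\cT$, we have
\[
T_p=V^pT_0V^{-p}\quad(0\leq p<s),\qquad VT_s=T_sV .
\]
Construct $X$ from $T_0$ and $H$, and $Y$ from $T_s$ and $M$, as in (\ref{neg}). By uniqueness, $\widetilde T_s$ commutes with $V$, and hence so does $Y$. For the triple $(V,H,M)$ we now have
\[
Z'=\sum_{p=0}^{s}(T_p+T_p^*)=0 .
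\]
By (\ref{neg}), the left side of (\ref{second}) is negative. This contradiction proves the claim.

\medskip
Next we use the claim to find an intersecting tuple. Take a common orthonormal eigenbasis $e_1,\dots,e_n$ of $H$ and $Z$ with $He_i=h_ie_i$. Within each eigenspace of $H$, list the vectors of $E^\perp$ first. Let $F^0$ be the flag of this basis, and put $I=\{i:e_i\in E\}$. The orthogonal complement of $\cN(H)$ in $\cT$ is spanned by the matrices $e_je_i^*$ with $i\in I$, $j\notin I$ and $j<i$. Hence, writing $\Gamma(T)=\{x+Tx:x\in E\}$ for $T\in\cT$, we have $\Gamma(T)\in\Omega_I(F^0)$ whenever $T\perp\cN(H)$.

For $0\leq p<s$, put $F^p=U^pF^0$ and $I_p=I$. Define $F^s$ and $I_s=J$ from $M$ as $F^0$ and $I$ were defined from $H$. If $\pi_p$ is the orthogonal projection of $\cT$ onto $\cN(H_p)$, then
\[
\pi_pT=0\quad\Longrightarrow\quad\Gamma(T)\in\Omega_{I_p}(F^p)\qquad(0\leq p\leq s).
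\]
The map $T\mapsto(\pi_0T,\dots,\pi_sT)$ from $\cT$ to $\bigoplus_p\cN(H_p)$ is surjective, because its adjoint is injective by the claim.

For $g\in GL_n(\mathbb{C})$ near $\Id$ and $T$ near $0$, we have $g^{-1}\Gamma(T)=\Gamma(\phi(g,T))$, where $\phi$ is holomorphic and $\phi(\Id,T)=T$. By the implicit function theorem, the system
\[
\pi_p\,\phi(g_p,T)=0\qquad(0\leq p\leq s)
\]
has a solution $T$ for all $g_0,\dots,g_s$ near $\Id$. For these $g_p$, the varieties $\Omega_{I_p}(g_pF^p)$ have the common point $\Gamma(T)$. Since the Grassmannian is projective, the tuples $(g_0,\dots,g_s)$ for which a common point exists form a Zariski closed subset of $GL_n(\mathbb{C})^{s+1}$. This subset has an interior point, so it is the whole group. Thus $(I,\dots,I,J)$ is intersecting. But
\[
s\sum_{i\in I}h_i+\sum_{j\in J}m_j=\tr\left(Z|_E\right)>0,
\]
contrary to the hypothesis.
\end{proof}

For a subset $I$ of $[n]$, put $I^\vee=\{n+1-i:i\in I\}$. For subsets of $[k]$, the reflection is taken in $[k]$.

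\begin{lemma}\label{le2}
Let $I$ and $J$ be $k$-subsets of $[n]$, and put $x_a=i_a-a$ and $y_a=j_a-a$. The following are equivalent:

(a) the pair $(I,J)$ is $s$-admissible;

(b) the tuple $(I^\vee,\dots,I^\vee,J)$, with $s$ copies of $I^\vee$, is intersecting;

(c) there are Hermitian matrices $X_1,\dots,X_s$ with eigenvalues $x_1,\dots,x_k$, and a Hermitian matrix $Y$ with eigenvalues $y_1,\dots,y_k$, such that $X_1+\dots+X_s\preceq Y$.
\end{lemma}

\begin{proof}
We use induction on $n$. If $k=n$, all three statements hold, so let $k<n$. The sequences $(x_a)$ and $(y_a)$ are nondecreasing, and $\nu_a(I^\vee)=x_{k+1-a}$, $\nu_a(J)=n-k-y_a$. Hence, for the tuple in (b), inequality (\ref{horn}) reads
\begin{equation}
\sum_{p=1}^s\sum_{a\in K_p}x_{k+1-a}\leq\sum_{a\in K_{s+1}}y_a. \label{horn2}
\end{equation}
By induction, (a) says precisely that (\ref{horn2}) holds for the intersecting tuples with $K_1=\dots=K_s$. So (b) implies (a). Lemma \ref{le1}, applied in dimension $k$ with $h_a=x_{k+1-a}$ and $m_a=-y_a$, shows that (a) implies (c). Finally, if (c) holds, then (\ref{hz}), applied to $X_1,\dots,X_s,-Y$, gives (\ref{horn2}) for all intersecting tuples, and (b) follows.
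\end{proof}

\begin{proof}[Proof of Theorem \ref{th4}]
Let $A$ be $s$-partite. Let $U$ be the diagonal matrix with entry $e^{2\pi\sqrt{-1}\,c/s}$ on the $c$th class. For any matrix $X$, the mean of $U^pXU^{-p}$ over $0\leq p<s$ is the block diagonal part of $X$. Therefore
\begin{equation}
\sum_{p=0}^{s-1}U^p(B-A)U^{-p}=sB, \label{avg}
\end{equation}
and (i) implies (ii).

If $sB=L_1+\dots+L_s$, with each $L_p$ unitarily similar to $L$, apply (\ref{hz}) to $-L_1,\dots,-L_s,sB$. By Lemma \ref{le2}, this gives (iii).

Assume (iii). By Lemma \ref{le2}, we may apply Lemma \ref{le1} with $h_i=\mu_i(-L)$ and $m_i=s\mu_i(B)$. The matrix $M+\sum_pU^pHU^{-p}$ is negative semidefinite and has trace zero, so it vanishes. Pass to a common orthonormal eigenbasis of $U$ and $M$, ordered so that $M=sB$. Split the indices into $s$ classes according to the eigenvalues of $U$. The block diagonal part of $H$ is then $-B$. Hence $A=B+H$ is $s$-partite, and $B-A=-H$ is unitarily similar to $L$. This proves (i).

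To make $A$ real, we use a factorization from \cite{LP}. Choose $c$ so that $B-A+c\,\Id$ is positive definite, and write this matrix as $X^*X$ with $X$ square. Let $X_p$ and $B_p$ be the columns of $X$ and the block of $B$ belonging to the $p$th class. Then $X_p^*X_p=B_p+c\,\Id$ and $XX^*=\sum_pX_pX_p^*$.

The spectra of two Hermitian matrices and their sum can always be realized by two real symmetric matrices and their sum \cite[Theorem 3]{Ful}. Applying this $s-1$ times, we get real symmetric matrices $S_p$, cospectral with $X_pX_p^*$, whose sum is cospectral with $XX^*$. Write $S_p=Y_pY_p^T$, where $Y_p$ is real, has the shape of $X_p$, and satisfies $Y_p^TY_p=B_p+c\,\Id$. Assemble the $Y_p$ into a square matrix $Y$. Then $Y^TY-c\,\Id$ is real, is cospectral with $L$, and has block diagonal part $B$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th1}]
Take $s=r$ in (\ref{avg}) and move the term $p=0$ to the right. We obtain the identity
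\begin{equation}
B+\frac{1}{r-1}A=\frac{1}{r-1}\sum_{p=1}^{r-1}U^p(B-A)U^{-p} \label{ew}
\end{equation}
of \cite{EW15}. Diagonalize the left side and apply the implication (ii)$\Rightarrow$(i) of Theorem \ref{th4} with $s=r-1$.

For sharpness, let $n=r$ and $B=\Id$, and let $B-A$ be the all-ones matrix. Then $B+\frac{1}{r-1}A$ has rank $r-1$. Every diagonal block of a matrix similar to $B-A$ has rank at most one, so at least $r-1$ blocks are needed.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th2}]
We first show, by induction on $n$, that a $k$-set $I$ is $r$-admissible if and only if some pair $(I,J)$ is $r$-admissible. This is clear for $k=n$. For $k<n$, one direction follows from $j_a-a\leq n-k$. The other follows by taking $J=\{n-k+1,\dots,n\}$, for which $j_a-a=n-k$ for all $a$.

The negative of an $r$-partite matrix is $r$-partite. So Theorem \ref{th4}, with the zero matrix in place of $B$, shows that the stated conditions describe the spectra of $r$-partite matrices, real or complex. Finally, put $C=\lambda\,\Id-B$. The matrix $C^{-1}A$ is similar to $C^{-1/2}AC^{-1/2}$, and $A\mapsto C^{-1/2}AC^{-1/2}$ is a bijection on the $r$-partite matrices that preserves realness.
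\end{proof}

\begin{proof}[Proof of Theorem \ref{th3}]
For each vertex $v$, choose an orthonormal basis of $\mathbb{C}^d$ consisting of vectors $w$ from the ranges of the $\Pi_{v,p}$. In the resulting basis of vectors $e_v\otimes w$, the matrix $B\otimes\Id_d$ is diagonal and $A\otimes\Id_d$ is $r$-partite. Hence $B\otimes\Id_d$ and $(B-A)\otimes\Id_d$ satisfy (iii) with $s=r$.

Let $(I,J)$ be an $r$-admissible pair in $[n]$. Replace each of its indices $i$ by the $d$ indices $(i-1)d+1,\dots,id$. This multiplies the numbers $x_a$ and $y_a$ of Lemma \ref{le2} by $d$ and repeats each of them $d$ times. The matrices $dX_p\otimes\Id_d$ and $dY\otimes\Id_d$ show that the new pair is $r$-admissible in $[nd]$. Its inequality, divided by $d$, is
\[
\sum_{j\in J}\mu_j(B)\leq\sum_{i\in I}\mu_i(B-A).
\]
Thus $B$ and $B-A$ satisfy (iii), and Theorem \ref{th4} provides $A'$.
\end{proof}

\bigskip
\textbf{Concluding remarks}

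Among the inequalities (\ref{adm}) are
\begin{equation}
\theta_{i_1}+\dots+\theta_{i_r}\geq0\quad\text{whenever } i_1<\dots<i_r \text{ and }\sum_{a=1}^r(i_a-a)\leq n-r. \label{fam}
\end{equation}
To see this, use Lemma \ref{le2}(c) with $Y=(n-r)\Id$ and with diagonal matrices $X_p$ carrying the $r$ cyclic shifts of $(x_a)$. The sets $\{t+1,\dots,t+r-1,\,n-t(r-1)\}$, where $n\geq(t+1)r$, give Hoffman's inequality for $t=0$ and those of Haemers for $t\geq1$.

The bound (\ref{best}) can be strictly better than the earlier ones. Take a real symmetric matrix $A$ with zero diagonal, having eigenvalue $3$ four times and $-2$ six times. For $r=3$, both $A$ and $-A$ satisfy the inequalities of Hoffman and Haemers just listed, and the bounds of \cite{AL,ETZ,WE} give only $5/2$. However, $\theta_1+\theta_5+\theta_6=-1$ violates (\ref{fam}), so $\eta(A)\geq4$.

Unlike the weaker inequalities in \cite{CH,ETZ,WEA}, Theorems \ref{th1} and \ref{th2} do not extend to the fractional chromatic number or to its relaxations. The Kneser graph $K(6,2)$ has fractional chromatic number $3$ and eigenvalues $6,1,-3$ with multiplicities $1,9,5$. So $\theta_2+\theta_3+\theta_{13}=-1$, which violates (\ref{fam}) for $r=3$. The conclusion of Theorem \ref{th1} for $B=0$ and $r=3$ fails as well: it would make $0$ a mean of three matrices unitarily similar to $A$, and Theorem \ref{th4} would then give (\ref{fam}).

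Theorems \ref{th2} and \ref{th4} are complete descriptions, and one might hope for a converse of Theorem \ref{th1} too. There is none. In fact, for $n=r\geq3$, the cone of pairs formed by the ordered spectra of $L=B-A$ and $K=B+\frac{1}{r-1}A$ is not convex, so no system of linear inequalities describes it. It contains the pairs
\[
\left((r,0,\dots,0),\ \tfrac{r}{r-1}(1,\dots,1,0)\right)\quad\text{and}\quad\big((1,\dots,1,0),\ (1,\dots,1,0)\big),
\]
given by the sharpness example and by $A=0$. Suppose that their sum occurs. Then $L$ and $K$ are positive semidefinite with one-dimensional kernels, and (\ref{ew}) gives $\ker K=U\ker L=U^2\ker L$. Hence $\ker K$ is invariant under $U$. As $K$ is a multiple of the orthogonal projection onto $(\ker K)^\perp$, it commutes with $U$. This forces $A=0$ and $K=L$, although the two spectra differ.

Finally, the optimality of (\ref{best}) refers to weights of arbitrary sign. Bounds that use the nonnegativity of the adjacency matrix are not covered.

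\begin{problem}
Can (\ref{best}) be improved for nonnegative weightings by a bound that depends only on the spectrum?
\end{problem}

\end{document}
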